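\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Kond\=o's theorem on the Igusa quartic]{A short proof of Kond\=o's theorem on the Igusa quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kond\=o showed that fifteen additive liftings, divided by a Borcherds product, restrict to a $5$-dimensional linear system of weight $6$ on the Igusa quartic, and that this system defines an $\frakS_6$-equivariant rational map of degree $16$ to the Segre cubic. We give a short proof. The Weil representation involved is a sixth tensor power, so the inputs of both kinds of liftings can be written in closed form.
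\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Kond\=o \cite{K}. In the hyperplane $\bbP^4=\{\sum_i x_i=0\}$ of $\bbP^5$, the Igusa quartic $\calI$ is the $3$-fold
\begin{equation}\label{igusa}
Q(x):=\Bigl(\sum_i x_i^2\Bigr)^2-4\sum_i x_i^4=0,
\end{equation}
and the Segre cubic $\calS$ is the $3$-fold $\sum_i x_i^3=0$. They are projectively dual to each other (\cite{D}, \S 9.4). The quartic compactifies an arithmetic quotient of the type IV domain $\calD(M)$ of the lattice $M=U(2)^{\oplus2}\oplus A_1(2)$, and its coordinates $x_i$ are automorphic forms of weight $2$. The domain $\calD(M)$ is a hyperplane section of the domain $\calD(N)$ of $N=U(2)^{\oplus 2}\oplus A_1^{\oplus2}$.

Kond\=o's theorem consists of three statements (\cite{K}, 7.2 and 8.9--8.11). First, there are a Borcherds product $\Phi_4$ of weight $4$ and fifteen additive liftings $F_V$ of weight $10$ on $\calD(N)$, all with explicit divisors, such that $F_V/\Phi_4$ is holomorphic (Theorems \ref{products} and \ref{factor} below). Second, the restrictions of the $F_V/\Phi_4$ to $\calD(M)$ are non-zero multiples of the fifteen cubics
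\begin{equation}\label{cubics}
(x_i-x_j)(x_k-x_l)(x_m-x_n),\qquad \{i,j,k,l,m,n\}=\{1,\dots,6\},
\end{equation}
and span a $5$-dimensional space $\calL$ (Theorem \ref{main}). Third, $\calL$ defines an $\frakS_6$-equivariant rational map $\calI\dashrightarrow\calS$ of degree $16$, and hence a rational self-map of $\calI$ of that degree (Theorem \ref{degree}, Corollary \ref{self}). We prove all three. His forms of weights $10$, $30$, $24$ vanishing on Humbert surfaces come out of the same argument (Corollary \ref{humbert}).

The proof in \cite{K} decomposes the $64$-dimensional Weil representation of $N$ by means of the character table of $\SL(2,\bbZ/4\bbZ)$. It obtains the Borcherds products from the obstruction theorem, a dimension formula and the Fourier coefficients of Eisenstein series of level $4$. It then matches the liftings with the cubics through the incidences between Heegner divisors and boundary lines.

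None of these steps is needed here. The discriminant form of $N$ has an orthogonal basis of six vectors of norm $1/2$. Hence its group ring is $(\bbC^2)^{\otimes6}$, with generators $e_1,\dots,e_6$, and the Weil representation is the sixth tensor power of the one under which Jacobi's two theta constants transform. Kond\=o's input for $F_V$ turns out to be
$$\eta(\tau)^{18}\,(e_i-e_j)(e_k-e_l)(e_m-e_n),$$
so the cubics (\ref{cubics}) are visible from the start. One six-term sum of quotients of theta constants, formula (\ref{input}), gives the inputs of all the Borcherds products. Among these products are forms $\psi_{ij}$ of weight $2$, and the Koecher principle gives, up to constant factors,
$$F_V=\Phi_4\,\psi_{ij}\psi_{kl}\psi_{mn},\qquad \psi_{ij}|_{\calD(M)}=x_i-x_j .$$
The results we quote are all used in \cite{K} as well: Borcherds' two lifting theorems, which define the forms in question, the Koecher principle, and the classical descriptions of $\calI$ and $\calS$. We use no result proved in \cite{K}.

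Several ideas are borrowed. Finding zeros of an additive lifting by reflections is the method of Allcock and Freitag \cite{AF} and of \cite{K}, and we test non-vanishing on the same Fourier coefficient as \cite{K}, Lemma 7.1. The computation of the degree is Dolgachev's argument from \cite{K}, with his rational normal quartics written in coordinates. We claim no novelty for the existence of the individual products. Matsumoto \cite{Ma} constructed forms of small weight on $\calD(N)$ from theta functions, and Wang and Williams \cite{WW} reproved his theorem by Borcherds products on $N$, using a computer for the input forms. Formula (\ref{input}) is a version of the usual averaging of a scalar form of level $4$ (see Scheithauer \cite{Sch}). Schwagenscheidt and Williams \cite{SW} applied such averaging to negative powers of a theta constant for other lattices. What we add is the use of the tensor structure, which makes the modularity and the principal part of the average evident.

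The note is organized as follows. Section \ref{prelim} fixes conventions. In \S\ref{lattice} we describe $N^*/N$ by subsets of six letters, and in \S\ref{quartic} we relate these letters to the coordinates of $\calI$. Sections \ref{weil}, \ref{BP} and \ref{AL} treat the Weil representation, the Borcherds products and the additive liftings. The proof is completed in \S\ref{final}.

\section{Preliminaries}\label{prelim}

Let $L$ be an even lattice of signature $(2,n)$, $n\geq3$. We write $L^*$ for its dual, $A_L=L^*/L$ for its discriminant group, and $q_L$, $b_L$ for the forms $x^2\bmod 2$, $\la x,y\ra\bmod 1$ on $A_L$. Let $\calD(L)$ be one of the two components of
$$\{[\omega]\in\bbP(L\otimes\bbC)\ :\ \omega^2=0,\ \la\omega,\bar\omega\ra>0\},$$
and let $\Orth^+(L)$ be the group of isometries of $L$ preserving it. (In \cite{K} both components are kept. The groups used there interchange them, so this makes no difference.) For a non-zero $r\in L\otimes\bbQ$, the hyperplane $r^\perp$ meets $\calD(L)$ if and only if $r^2<0$.

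An {\it automorphic form} of weight $k$ is a holomorphic function on the affine cone over $\calD(L)$ which is homogeneous of degree $-k$ and invariant under a subgroup of finite index of $\Orth^+(L)$. By the {\it Koecher principle}, forms of weight $0$ are constant. We apply it as follows: if $F$ and $G\neq0$ have the same weight, the divisor of $G$ is reduced, and $F$ vanishes on it, then $F$ is a constant multiple of $G$.

\section{Six letters and the lattice $N$}\label{lattice}

The lattice $N$ has a basis $u,u',v,v',a_1,a_2$ whose only non-zero products are $\la u,u'\ra=\la v,v'\ra=2$ and $a_1^2=a_2^2=-2$. We put $M=(a_1+a_2)^\perp$ and choose the components so that $\calD(M)\subset\calD(N)$. The vectors of $N^*=\frac12N$ are
\begin{equation}\label{coord}
r=r_M+\frac t4(a_1+a_2),\qquad r_M=\frac12(p_1u+p_2u'+p_3v+p_4v')+\frac s4(a_1-a_2),
\end{equation}
with integers $p_1,\dots,p_4$ and $s\equiv t \pmod 2$. The projection $r_M$ runs through all of $M^*$, and
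\begin{equation}\label{norm}
r^2=r_M^2-t^2/4=p_1p_2+p_3p_4-(s^2+t^2)/4.
\end{equation}
Extend $g\in\Orth^+(M)$ to $N\otimes\bbQ$ by fixing $a_1+a_2$. Then $gr-r=gr_M-r_M$. Therefore
\begin{equation}\label{extend}
\text{if $g$ is trivial on $A_M$, then $g$ preserves $N$ and is trivial on $A_N$.}
\end{equation}
In particular, automorphic forms on $\calD(N)$ restrict to automorphic forms on $\calD(M)$.

\subsection{Lemma}\label{letters}
{\it The group $A_N$ can be identified with the group of subsets of $\{1,\dots,6\}$ under symmetric difference, in such a way that}
$$q_N(\alpha)=|\alpha|/2,\qquad b_N(\alpha,\beta)=|\alpha\cap\beta|/2 .$$
{\it The full set $\kappa=\{1,\dots,6\}$ is the class of $(a_1+a_2)/2$.}

\begin{proof}
Define $\varepsilon_1,\dots,\varepsilon_6\in N^*$ by
\begin{equation}\label{basis}
\begin{aligned}
2\varepsilon_1&=u+u'+a_1,& 2\varepsilon_2&=u+v+v'+a_1,& 2\varepsilon_3&=u'+v+v'+a_1,\\
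2\varepsilon_4&=v+v'+a_2,& 2\varepsilon_5&=v+u+u'+a_2,& 2\varepsilon_6&=v'+u+u'+a_2.
\end{aligned}
\end{equation}
Then $\varepsilon_i^2=1/2$, and $\la\varepsilon_i,\varepsilon_j\ra\in\{0,1\}$ for $i\ne j$. So the $\varepsilon_i$ form an orthogonal basis of $A_N\cong(\bbZ/2\bbZ)^6$. Their sum is $(a_1+a_2)/2$ modulo $N$. Identify $\alpha$ with $\sum_{i\in\alpha}\varepsilon_i$.
\end{proof}

We abbreviate a pair $\{i,j\}$ to $ij$.

\subsection{Heegner divisors}\label{heegner}
For $\alpha\in A_N$ with $q_N(\alpha)\neq0$, define $\mu=\mu(\alpha)\in\{1,2,3\}$ by
\begin{equation}\label{mu}
|\alpha|+\mu\equiv0\pmod 4 .
\end{equation}
Let $\calH_\alpha=\sum r^\perp$, where $r$ runs, up to sign, through the vectors of $N^*$ of class $\alpha$ and norm $-\mu/2$. Two proportional vectors of $N^*$ with norms in $\{-1/2,-1,-3/2\}$ agree up to sign. Hence the $\calH_\alpha$ are reduced divisors on $\calD(N)$, and no two of them have a common component. The main theorem needs only the case $\mu=2$, in which $\alpha$ is a pair or $\kappa$.

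\subsection{Reflections}\label{refl}
Let $r\in N^*$ have norm $-1$ and class $\alpha$. Since $2r\in N$, the reflection $s_r(x)=x+2\la x,r\ra r$ lies in $\Orth^+(N)$. It acts on $A_N$ by $\beta\mapsto\beta+|\alpha\cap\beta|\,\alpha$. If $\alpha=ij$, this is the transposition of the letters $i$ and $j$. If $\alpha=\kappa$, it replaces every set of odd size by its complement.

\section{The Igusa quartic and the domain $\calD(M)$}\label{quartic}

Let $\Gamma_M$ be the subgroup of $\Orth^+(M)$ acting by $\pm1$ on $A_M$. The quotient $\calD(M)/\Gamma_M$ is the Siegel modular $3$-fold of level $2$ (see \cite{GH}, \S1), and Igusa's theorem takes the following form.

\subsection{Theorem}\label{igusathm}(Igusa \cite{I}, p.~397; van der Geer \cite{vG})
{\it There are automorphic forms $x_1,\dots,x_6$ of weight $2$ for $\Gamma_M$ which identify the Baily--Borel compactification of $\calD(M)/\Gamma_M$ with $\calI$. The group $\Orth^+(M)/\Gamma_M\cong\frakS_6$ acts on $\calI$ by permuting the coordinates.}

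\medskip
Let $R_{ij}$ be the set of vectors (\ref{coord}) of class $ij$ and norm $-1$ with $t=0$. For $r\in R_{ij}$ we have $r\in M^*$ and $2r\in M$.

\subsection{Lemma}\label{restrict}
{\it The set $R_{ij}$ is not empty. The divisor $\calH_{ij}$ does not contain $\calD(M)$, and it cuts out on $\calD(M)$ the reduced divisor $\sum_{r\in R_{ij}/\pm1}r^\perp$.}

\begin{proof}
By (\ref{norm}), a vector of integral norm has $s$ and $t$ even. So the class $ij$ has a representative with $p_1,\dots,p_4\in\{0,1\}$, $s\in\{0,2\}$ and $t=0$. Its norm is odd, hence $\pm1$. If it is $1$, then $p_1p_2=1$ or $p_3p_4=1$, and changing the sign of $p_1$ or $p_3$ accordingly gives a vector of $R_{ij}$.

Now let $r$ be any vector of class $ij$ and norm $-1$. Then $r_M\ne0$, since otherwise $r=\pm(a_1+a_2)/2$ would have class $\kappa$. Thus $r^\perp$ does not contain $\calD(M)$, and meets it only if $r_M^2=t^2/4-1$ is negative. As $t$ is even, this means $t=0$.
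\end{proof}

The next lemma is essentially known (\cite{vG}, \S8). We prove it in order to match the labels.

\subsection{Lemma}\label{labels}
{\it The coordinates of $\calI$ can be numbered so that $x_i-x_j$ vanishes on $r^\perp\cap\calD(M)$ for all pairs $ij$ and all $r\in R_{ij}$.}

\begin{proof}
Let $G$ be the group generated by the $s_r$ with $r\in\bigcup R_{ij}$. It preserves both $N$ and $M$. It acts on the six letters through a surjection $\pi:G\to\frakS_6$, and on $\calI$ through a homomorphism $\sigma:G\to\frakS_6$. By (\ref{coord}), $M^*$ is the projection of $N^*$, so an element of $G$ which is trivial on $A_N$ is trivial on $A_M$. Thus $\ker\pi\subset\ker\sigma$. Conversely, an element acting by $\pm1$ on $A_M$ fixes each $r\in R_{ij}$ modulo $M$. It therefore fixes every pair $ij$ and lies in $\ker\pi$. Hence $\sigma=\iota\circ\pi$ for an automorphism $\iota$ of $\frakS_6$.

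The involution $\sigma(s_r)$ fixes pointwise the image of $r^\perp\cap \calD(M)$, an irreducible surface in $\calI$. The fixed locus in $\bbP^4$ of $(12)(34)$, and also that of $(12)(34)(56)$, consists of a line and a plane. In both cases the plane contains the point $(0:0:0:0:1:-1)$, which is not on $\calI$. So $\sigma(s_r)$ is a transposition. An automorphism of $\frakS_6$ which preserves transpositions is inner, and after renumbering the coordinates we have $\sigma=\pi$. Finally, the fixed locus of the transposition $(ij)$ consists of a point and the hyperplane $x_i=x_j$, so the surface lies in this hyperplane.
\end{proof}

We keep this numbering from now on.

\section{The Weil representation}\label{weil}

Let $T$ and $S$ be the standard generators of $\SL(2,\bbZ)$, acting by $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$. By Lemma \ref{letters}, the Weil representation $\rho$ on the group ring $\bbC[A_N]$ is
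$$\rho(T)e_\alpha=(\ii)^{|\alpha|}e_\alpha,\qquad
\rho(S)e_\alpha=\frac{\ii}{8}\sum_\beta(-1)^{|\alpha\cap\beta|}e_\beta .$$
A {\it modular form of weight $k$ and type $\rho$} is a holomorphic map $f$ from the upper half plane to $\bbC[A_N]$, meromorphic at the cusp, with $f(\tau+1)=\rho(T)f(\tau)$ and $f(-1/\tau)=\tau^k\rho(S)f(\tau)$. We write $f=\sum_{\beta,\nu} c_\beta(\nu)q^\nu e_\beta$, where $q^\nu=e^{2\pi\ii\,\nu\tau}$.

Put $e_i=e_{\{i\}}$, so that $e_\alpha=\prod_{i\in\alpha}e_i$. Identify $\bbC[A_N]$ with $(\bbC^2)^{\otimes6}$, a vector $(z_0,z_1)$ in the $i$-th factor corresponding to $z_0+z_1e_i$. Since $\bigl((1-\ii)/2\bigr)^6=\ii/8$, we have $\rho(T)=T_0^{\otimes6}$ and $\rho(S)=S_0^{\otimes 6}$, where
\begin{equation}\label{tensor}
T_0=\begin{pmatrix}1&0\\0&\ii\end{pmatrix},\qquad
S_0=\frac{1-\ii}{2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{equation}
Both matrices are unitary and have determinant $\ii$.

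\subsection{Definition}\label{thetaV}
For each of the fifteen partitions $V=\{ij,kl,mn\}$ of the six letters into pairs, put
$$\theta_V=(e_i-e_j)(e_k-e_l)(e_m-e_n).$$
Its sign depends on an ordering of each pair, and will not matter.

This is the vector of \cite{K}, Definition 5.3. There one starts from a $2$-dimensional isotropic subspace $I\subset A_N$. Its non-zero elements are the complements of three disjoint pairs. The classes of norm $3/2$ orthogonal to $I$ are the eight triples which meet each of these pairs once. They form two cosets of $I$, and Kond\=o takes the difference of the sums of the $e_\beta$ over the two cosets. Up to sign, that is the expansion of our product.

\subsection{Lemma}\label{key}
{\it The function $\eta(\tau)^{18}\theta_V$ is a cusp form of weight $9$ and type $\rho$. If $r\in N^*$ has norm $-1$ and class $ij$, $kl$, $mn$ or $\kappa$, then $s_r\theta_V=-\theta_V$.}

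\begin{proof}
The tensor $e_i-e_j$ is alternating in the factors $i$ and $j$, so $g^{\otimes6}\theta_V=(\det g)^3\theta_V$ for every $2\times2$ matrix $g$. Thus $\rho(T)$ and $\rho(S)$ multiply $\theta_V$ by $-\ii$. These are also the multipliers of $\eta^{18}=q^{3/4}+\cdots$. By \ref{refl}, the reflection $s_r$ acts on $\theta_V$ by exchanging the two letters of one pair, or of all three pairs.
\end{proof}

\section{Borcherds products}\label{BP}

\subsection{Theorem}\label{mult}(Borcherds \cite{B1}, Theorem 13.3; \cite{B2})
{\it Let $f$ be a modular form of weight $-1$ and type $\rho$, with $c_\beta(\nu)\in\bbZ$ for $\nu\le0$ and $c_0(0)$ even. Then there is a meromorphic automorphic form on $\calD(N)$ of weight $c_0(0)/2$ with divisor $\sum c_r(r^2/2)\,r^\perp$, the sum being over $r\in N^*/\pm1$ with $r^2<0$.}

\medskip
We build the inputs from $\vartheta=(\vartheta_0,\vartheta_1)$, where $\vartheta_j=\sum_{n\in\bbZ+j/2}q^{n^2}$. Jacobi's transformation formulas read
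\begin{equation}\label{jacobi}
\vartheta(\tau+1)=T_0\vartheta(\tau),\qquad \vartheta(-1/\tau)=\sqrt\tau\,S_0\vartheta(\tau).
\end{equation}

Give $\bbC^2$ the Hermitian product $(z|w)=z_0\bar w_0+z_1\bar w_1$, and put $\gamma=(1+\ii)/2$. Let $E$ be the set of unit vectors in $\gamma\,\bbZ[\ii]^2$. These are the $24$ Hurwitz units. Up to fourth roots of unity they are
$$(1,0),\qquad(0,1),\qquad\gamma(1,\zeta)\quad(\zeta^4=1).$$
Clearly $T_0$ preserves $E$. So does $S_0$, because $z_0\pm z_1$ is divisible by $1+\ii$ whenever $\gamma(z_0,z_1)\in E$. A {\it frame} is an ordered pair $(\xi,\xi')$ of orthogonal vectors of $E$, each taken up to fourth roots of unity. There are six frames,
\begin{equation}\label{frames}
\bigl((1,0),(0,1)\bigr),\qquad\bigl((0,1),(1,0)\bigr),\qquad\bigl(\gamma(1,\zeta),\gamma(1,-\zeta)\bigr)\quad(\zeta^4=1),
\end{equation}
and $T_0$ and $S_0$ permute them.

Let $\alpha$ and $\mu$ be as in \ref{heegner}. Denote by $[\xi,\xi']_\alpha\in(\bbC^2)^{\otimes6}$ the tensor product with $\xi'$ in the places $i\in\alpha$ and $\xi$ in the other places. Summing over the six frames, define
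\begin{equation}\label{input}
f_\alpha=2^\mu\sum_{(\xi,\xi')}\frac{(\vartheta|\xi)^{\mu-2}}{(\vartheta|\xi')^{\mu}}\;[\xi,\xi']_\alpha .
\end{equation}
If $\xi$ or $\xi'$ is multiplied by $\ii$, the corresponding term is multiplied by $(\ii)^{8-|\alpha|-\mu}$ or $(\ii)^{|\alpha|+\mu}$. Both factors equal $1$ by (\ref{mu}), so the sum is well defined.

\subsection{Lemma}\label{expansion}
{\it The function $f_\alpha$ is a modular form of weight $-1$ and type $\rho$, and}
$$f_\alpha=q^{-\mu/4}e_\alpha+4^{\mu-1}q^{(\mu-2)/4}e_{\alpha+\kappa}
+2^\mu\sum_{|\beta|\in\{0,4\}}(-1)^{|\alpha\cap\beta|}e_\beta+O(q^{1/4}).$$

\begin{proof}
For $\xi\in E$, the function $(\vartheta|\xi)$ is a non-zero multiple of $\vartheta_0$, of $\vartheta_1$, or of
$$\vartheta_0(\tau)+(\ii)^k\vartheta_1(\tau)=\vartheta_0\bigl((\tau+k)/4\bigr)$$
for some integer $k$. By the Jacobi triple product these have no zeros in the upper half plane, so $f_\alpha$ is holomorphic there. As a function of $\vartheta$, the sum (\ref{input}) is homogeneous of degree $-2$. If a unitary matrix $g$ permutes the frames, replacing $\vartheta$ by $g\vartheta$ transforms the sum by $g^{\otimes6}$. Modularity now follows from (\ref{jacobi}).

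We have $\vartheta_0=1+O(q)$ and $\vartheta_1=2q^{1/4}(1+O(q))$. Hence the first two frames in (\ref{frames}) give the first two terms of the expansion. Since $\gamma^6/\bar\gamma^2=1/4$, the frame indexed by $\zeta$ gives
$$2^{\mu-2}\sum_\beta(-1)^{|\alpha\cap\beta|}\zeta^{|\beta|}e_\beta+O(q^{1/4}).$$
The sum of these over $\zeta$ is the third term.
\end{proof}

The coefficient $c_0(0)$ of $f_\alpha$ is $2^\mu$ if $\alpha\neq\kappa$, and $4+4$ if $\alpha=\kappa$. Applying Theorem \ref{mult} to $f_\alpha$, we obtain the following.

\subsection{Theorem}\label{products}
{\it There are holomorphic Borcherds products $\psi_\alpha$ on $\calD(N)$ with these weights and divisors}:
$$\begin{array}{c|cccc}
 &\alpha=\kappa&|\alpha|=2&|\alpha|=3&|\alpha|=1,5\\ \hline
\text{weight}&4&2&1&4\\
\text{divisor}&\calH_\kappa&\calH_\alpha&\calH_\alpha+\calH_{\alpha+\kappa}&\calH_\alpha
\end{array}$$

\medskip
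Up to constants, the four forms of \cite{K}, Theorem 6.3 are therefore
$$\Phi_4=\psi_\kappa,\qquad\Phi_{10}=\prod_{|\alpha|=3,\ 1\in\alpha}\psi_\alpha,\qquad
\Phi_{30}=\prod_{|\alpha|=2}\psi_\alpha,\qquad\Phi_{48}=\prod_{|\alpha|=1,5}\psi_\alpha .$$

\section{Additive liftings}\label{AL}

Let $K\subset N$ be spanned by $v,v',a_1,a_2$. The points of $\calD(N)$ are represented by the vectors $Z+u'/2-(Z^2/2)u$, where $Z\in K\otimes\bbC$ has imaginary part in a component $C$ of the cone of positive vectors of $K\otimes\bbR$. We state Borcherds' theorem for the cusp $z=u$, with $z'=u'/2$.

\subsection{Theorem}\label{add}(Borcherds \cite{B1}, Theorem 14.3)
{\it There is a linear map from cusp forms $f$ of weight $9$ and type $\rho$ to automorphic forms of weight $10$ on $\calD(N)$, which commutes with the action of $\Orth^+(N)$. Suitably normalized, the image of $f$ has the expansion}
$$\sum_{\lambda\in K^*\cap C}\ \sum_{n\geq1}n^9\Bigl(c_\lambda(\lambda^2/2)+(-1)^nc_{\lambda+u/2}(\lambda^2/2)\Bigr)e^{2\pi\ii\,n\la\lambda,Z\ra}.$$

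\medskip
Here $\Orth^+(N)$ acts on $f$ through $A_N$. The equivariance holds because the lifting is integration against an $\Orth^+(N)$-invariant theta kernel. As in \cite{K}, let $F_V$ be the lifting of $\eta^{18}\theta_V$. By equivariance it is invariant under the elements of $\Orth^+(N)$ which are trivial on $A_N$.

\subsection{Theorem}\label{factor}
{\it For $V=\{ij,kl,mn\}$, the form $F_V$ is a non-zero constant multiple of $\Phi_4\,\psi_{ij}\psi_{kl}\psi_{mn}$. In particular its divisor is $\calH_\kappa+\calH_{ij}+\calH_{kl}+\calH_{mn}$.}

\begin{proof}
Let $r^\perp$ be a component of this divisor, with $r^2=-1$. Lemma \ref{key} and equivariance give $F_V\circ s_r=-F_V$, so $F_V$ vanishes on $r^\perp$. The divisor is reduced, and it is the divisor of $\Phi_4\psi_{ij}\psi_{kl}\psi_{mn}$, which has weight $4+2+2+2=10$. By the Koecher principle $F_V$ is a constant multiple of this product.

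It remains to see that $F_V\neq0$. Reflections induce all transpositions of the letters (\ref{refl} and Lemma \ref{restrict}), so we may assume that $\theta_V=(e_1-e_2)(e_3-e_4)(e_5-e_6)$. Take $\lambda=\pm(v+2v'+a_1)/2$, with the sign for which $\lambda\in C$. It is primitive in $K^*$ and has norm $3/2$. By (\ref{basis}), the classes of $\lambda$ and $\lambda+u/2$ are $\{1,4,6\}$ and $\{3,4,5\}$. Their coefficients in $\theta_V$ are $1$ and $0$. Hence the coefficient of $e^{2\pi\ii\la\lambda,Z\ra}$ in $F_V$ is $1$.
\end{proof}

\section{Automorphic forms on $\calD(M)$}\label{final}

We recall the classical invariant theory of six points on a line.

\subsection{Theorem}\label{segre}(Joubert, Coble; see \cite{D}, Theorem 9.4.10, and \cite{HMSV})
{\it The polynomials $(\ref{cubics})$ span a space of dimension $5$. In suitable coordinates they map the set of $6$-tuples of distinct complex numbers onto a dense subset of $\calS$, and two $6$-tuples have the same image if and only if they differ by a M\"obius transformation. The map is $\frakS_6$-equivariant, where $\frakS_6$ permutes the coordinates of $\calS$ through an outer automorphism.}

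\subsection{Theorem}\label{main}
{\it For $V=\{ij,kl,mn\}$, the restriction of $F_V/\Phi_4$ to $\calD(M)$ is a non-zero constant multiple of $(x_i-x_j)(x_k-x_l)(x_m-x_n)$. These fifteen restrictions span a $5$-dimensional space $\calL$ of automorphic forms of weight $6$ for $\Gamma_M$.}

\begin{proof}
By Theorem \ref{products} and Lemma \ref{restrict}, $\psi_{ij}|_{\calD(M)}$ is a non-zero form of weight $2$ with reduced divisor. By Lemma \ref{labels}, the non-zero form $x_i-x_j$ of weight $2$ vanishes on this divisor. So the two forms are proportional, and the first assertion follows from Theorem \ref{factor}.

A non-zero polynomial in the span of (\ref{cubics}) is unchanged when the same number is added to all the $x_i$. It therefore restricts to a non-zero cubic on $\bbP^4$, which cannot vanish on the irreducible quartic $\calI$. Thus $\dim\calL=5$.
\end{proof}

\subsection{Theorem}\label{degree}
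{\it The space $\calL$ defines a dominant $\frakS_6$-equivariant rational map $\phi:\calI\dashrightarrow\calS$ of degree $16$.}

\begin{proof}
Let $\Omega\subset\bbP^4$ be the open set where the six coordinates are distinct. By Theorem \ref{segre} the cubics define a dominant equivariant morphism $\Phi:\Omega\to\calS$, and $\phi$ is its restriction to $\calI\cap\Omega$. Take $c=(c_1,\dots,c_6)$ with $[c]\in\Omega\setminus\calI$, and put
$$P(z)=\prod_i(z-c_i),\qquad y_i(z)=\frac{P(z)}{z-c_i}-\frac{P'(z)}6 .$$
Then $\sum_i y_i=0$. The points of $\Omega$ are the $6$-tuples of distinct numbers up to affine transformations. A M\"obius transformation is either affine, or is $w\mapsto1/(z-w)$ followed by an affine transformation. So the fiber of $\Phi$ through $[c]$ consists of $[c]$ and the points $[y(z)]$ with $P(z)\neq0$. This parametrization is an injective immersion, because
$$\frac{y_1-y_2}{y_1-y_3}=\frac{c_1-c_2}{c_1-c_3}\cdot\frac{z-c_3}{z-c_2}.$$

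Since $\sum_i c_i=0$, we have $y(z)=c\,z^4+(\text{lower terms})$. As $Q(c)\neq0$, the polynomial $Q(y(z))$ has degree $16$. It has no root in common with $P$: up to a permutation $y(c_i)$ is a non-zero multiple of $(-5,1,1,1,1,1)$, where $Q$ takes the value $-1620$. Hence its distinct roots correspond bijectively to the points of $\phi^{-1}(\Phi([c]))$.

In particular $\phi$ is dominant. Both varieties have dimension $3$, so $\phi$ is \'etale over a dense open subset of $\calS$. Choose $c$ with $\Phi([c])$ in this subset. At a multiple root of $Q(y(z))$, the velocity of $[y(z)]$ would be a non-zero tangent vector of $\calI$ killed by $d\phi$. So all $16$ roots are simple.
\end{proof}

Since $\calS$ and $\calI$ are dual hypersurfaces, the Gauss map $\calS\dashrightarrow\calI$ is birational. Composing it with $\phi$ completes the proof of Kond\=o's theorem.

\subsection{Corollary}\label{self}
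{\it The Igusa quartic has a rational self-map of degree $16$.}

\medskip
The remaining forms of \cite{K}, \S8 can be read off from Theorem \ref{products}. Let $\widetilde H_\Delta$ be the sum of the hyperplanes $w^\perp\subset\calD(M)$ over the primitive $w\in M^*/\pm1$ of norm $-\Delta/4$. Its image in $\calD(M)/\Gamma_M$ is the Humbert surface of discriminant $\Delta$.

\subsection{Corollary}\label{humbert}
{\it The restrictions to $\calD(M)$ of $\Phi_{10}$, $\Phi_{30}$ and $\prod_{|\alpha|=1}\psi_\alpha$ have weights $10$, $30$, $24$ and divisors $2\widetilde H_1$, $\widetilde H_4$, $\widetilde H_5$, respectively.}

\begin{proof}
A vector of $M^*$ of norm $-1$ has $s$ even, and so lies in $N^*$. Its class is $\kappa$ exactly when $p_1,\dots,p_4$ are even, that is, when it is not primitive in $M^*$. The claim for $\Phi_{30}$ thus follows from Lemma \ref{restrict}.

Let $r\in N^*$ have norm $-\mu/2$ with $\mu=1$ or $3$. By (\ref{norm}), $s$ and $t$ are odd, and $r^\perp$ meets $\calD(M)$ exactly when $t=\pm1$. In that case $r_M^2=-1/4$ or $-5/4$, respectively. Conversely, a vector $w\in M^*$ of one of these norms is primitive and comes from exactly two such $r$, namely $w\pm(a_1+a_2)/4$. Their classes are complementary subsets. For $\mu=1$ both are triples, and for $\mu=3$ exactly one of them is a single letter.
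\end{proof}

\end{document}
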